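\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title{Divisibility of polynomials with few terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether one sparse polynomial in one variable divides
another. We prove that over every field of positive characteristic it is coNP-hard under
deterministic reductions, even when the coefficients lie in the prime field and both
polynomials have at most $512$ terms.
\end{abstract}

\section{Introduction}

\textbf{Notation.}
The letter $p$ stands for a fixed prime, and all finite fields are taken inside one
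algebraic closure of $\bF_p$. We write $\#f$ for the number of nonzero terms of a
polynomial $f$. A \emph{formula} is a conjunction of clauses, each of them a disjunction of
three literals. Unless stated otherwise, hardness refers to deterministic polynomial-time
many-one reductions.

\medskip
Let us first recall how sparse polynomials are encoded.

The \emph{sparse representation} of $f=\sum_i c_ix^{n_i}$ is the list of pairs
$(c_i,n_i)$ with $c_i\neq0$, the exponents being written in binary. Over $\bF_p$ a
polynomial with $t$ terms and degree at most $n$ takes $O(t\log n)$ bits. The
\emph{divisibility problem} over a field $\bK$ asks, for $f,g\in\bK[x]$ given in this way,
whether $g$ divides $f$.

Long division does not solve it in polynomial time, since the quotient may be
exponentially long, as in $(x^n-1)/(x-1)$. A long quotient alone does not make the problem
hard, though. The remainder of $f\in\bF_p[x]$ modulo $x^n-c$ is found at once by replacing
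each $x^{jn+i}$, where $0\leq i<n$, with $c^jx^i$.

The complexity of the general problem is asked for in \cite{DC}, \cite{Roche} and
\cite{GGP}. It was recently shown in \cite{CQHFG} that the problem over finite fields is
coNP-hard under randomized reductions. We prove hardness for each single field of positive
characteristic, without randomness, and with a number of terms that does not grow at all.

\begin{theorem}\label{main}
Let $\bK$ be any field of characteristic $p$. The divisibility problem over $\bK$ is
coNP-hard. It remains so for pairs $f,g\in\bF_p[x]$ with $\#f\leq512$ and $\#g\leq256$.
\end{theorem}

Over $\bF_2$ an instance of this restricted problem is nothing but a list of at most $768$
exponents.

\begin{corollary}\label{cor}
Suppose that for some function $\varphi$ an algorithm decides divisibility of polynomials
over $\bF_p$ with at most $t$ terms and degree at most $n\geq2$ in time
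$\varphi(t)(\log_2 n)^{\varphi(t)}$. Then $\mathrm{P}=\mathrm{NP}$. If the algorithm is
allowed to be randomized with bounded error, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

Theorem \ref{main} rests on the following reduction.

\begin{theorem}\label{roots}
There is a deterministic polynomial-time algorithm which transforms a formula $\Phi$ into a
power $Q$ of $p$ and a nonzero polynomial $A\in\bF_p[x]$ with $\#A\leq128$, such that
$\Phi$ is satisfiable if and only if $A$ has a root in $\bF_{Q^3}\setminus\bF_Q$.
\end{theorem}

The formula is first stored in one element $c$ of a finite field. The main step,
Lemma~\ref{exponent}, moves $c$ into an exponent: it exhibits $c$ as the linear part of a
power of $1+\theta$, where $\theta$ is a root of unity whose minimal polynomial has at most
$13$ terms. The method depends on the Frobenius map and says nothing about characteristic
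zero.

\section{Proofs}

We begin with a family of finite fields in which computations are explicit.

Choose three of the primes $3,5,7,13$ that differ from $p$, call them
$\ell_1,\ell_2,\ell_3$, and put $\ell=\ell_1\ell_2\ell_3$. A positive integer will be called
\emph{admissible} if all its prime factors divide $\ell$. Let $d$ be the order of $p$ modulo
$\ell$. Since each $\ell_i-1$ divides $12$, so does $d$. Put $q=p^d$ and $k=\bF_q$, and let
$s$ be the largest admissible divisor of $q-1$. Then $\ell$ divides $s$, so an element of
multiplicative order $s$ generates $k$ over $\bF_p$. Let $\mu\in\bF_p[X]$ be the minimal
polynomial of one such element. We have
$$\deg\mu=d,\qquad \#\mu\leq13,\qquad \mu(0)\neq0.$$
These data depend on $p$ only. For $p=2$ one may take $\ell=105$, $q=2^{12}$ and $s=315$.

For finite fields $K\subset K'$ with $[K':K]$ prime to $p$ we use the normalized trace
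$$\tau_{K'/K}=[K':K]^{-1}\,\mathrm{Tr}_{K'/K}.$$
It is $K$-linear, transitive in towers, and equal to the identity on $K$. We shall also use
both forms of Hilbert's Theorem 90. If $\sigma$ generates the Galois group of $K'/K$, then
the elements of norm one are exactly the quotients $\sigma(z)/z$, and the elements of trace
zero are exactly the differences $\sigma(w)-w$.

\begin{lemma}\label{tower}
Let $n$ be admissible and let $\theta$ be a root of $\mu(X^n)$.
\begin{itemize}
\item[(a)] The order of $\theta$ is $sn$, and this is the largest admissible divisor of
$q^n-1$.
\item[(b)] $\bF_p(\theta)=\bF_{q^n}$. The minimal polynomial of $\theta$ is $\mu(X^n)$ over
$\bF_p$ and $X^n-\theta^n$ over $k$.
\item[(c)] If $n=n'h$, then $\tau_{\bF_{q^n}/\bF_{q^{n'}}}(\theta^j)=0$ for every integer
$j$ not divisible by $h$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $\theta^n$ has order $s$ and every prime factor of $n$ divides $s$. Hence
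$\theta$ has order $sn$. Each $\ell_i$ is an odd prime dividing $q-1$, so the $\ell_i$-adic
valuation $v_i$ satisfies
$$v_i(q^j-1)=v_i(q-1)+v_i(j)\qquad\text{for all } j\geq1.$$
This gives (a). It also shows that $sn$ divides $q^j-1$ if and only if $n$ divides $j$, so
$\theta$ has degree $n$ over $k$. As $\theta^n$ generates $k$ over $\bF_p$, we get
$\bF_p(\theta)=\bF_{q^n}$, and the rest of (b) follows by comparing degrees.

In (c) the element $\theta^h$ is a root of $\mu(X^{n'})$, so it lies in $\bF_{q^{n'}}$.
Therefore the $h$ conjugates of $\theta$ over this field are the elements $\omega\theta$
with $\omega^h=1$. The sum $\sum_\omega\omega^j$ vanishes when $h\nmid j$.
\end{proof}

\begin{lemma}\label{bilinear}
From a formula $\Phi$ one can compute in polynomial time bilinear forms
$B_0,\dots,B_{r-1}$ with coefficients in $\bF_p$, in two vectors $\mathbf y,\mathbf z$ of
$m$ variables each, such that $\Phi$ is satisfiable if and only if the system
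\begin{equation}\label{eqB}
B_0(\mathbf y,\mathbf z)=1,\qquad
B_1(\mathbf y,\mathbf z)=\dots=B_{r-1}(\mathbf y,\mathbf z)=0
\end{equation}
has a solution $\mathbf y,\mathbf z\in k^m$.
\end{lemma}

\begin{proof}
Take the index $0$, one index for each variable of $\Phi$ and one index for each clause.
Start with the equations
$$y_0z_0=1,\qquad y_iz_0=y_0z_i,\qquad y_iz_i=y_iz_0\qquad(i\neq0).$$
Replacing $(\mathbf y,\mathbf z)$ by $(y_0^{-1}\mathbf y,\,y_0\mathbf z)$ changes the value of
no bilinear form, so we may assume $y_0=z_0=1$. The equations then say that
$\mathbf y=\mathbf z\in\{0,1\}^m$.

Attach the linear form $y_0-y_i$ to the $i$-th variable and the form $y_i$ to its negation.
Reading $1$ as true, the form of a literal equals $0$ if the literal is true and $1$
otherwise. For a clause with index $j$ and forms $\lambda_1,\lambda_2,\lambda_3$ add the
equations
$$\lambda_1(\mathbf y)\lambda_2(\mathbf z)=y_jz_0,\qquad y_j\lambda_3(\mathbf z)=0.$$
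They can be met by a choice of $y_j=z_j\in\{0,1\}$ exactly when the clause is true.
\end{proof}

For the rest of this section we fix a formula $\Phi$ and its system (\ref{eqB}). Let $D_i$
be the least power of $\ell_i$ with $D_i\geq\max(m,r)$, and put $D=D_1D_2D_3$. Let $H$ be
the least power of $\ell$ such that
\begin{equation}\label{eqH}
s\mid H\qquad\text{and}\qquad H>(p-1)dD,
\end{equation}
and put $M=DH$. All these numbers are admissible and are bounded by a polynomial in the
length of $\Phi$. We shall work with the fields
$$E_i=\bF_{q^{D_i}},\qquad E=\bF_{q^{D_1D_2}},\qquad L=\bF_{q^D},\qquad F=\bF_{q^M},$$
shown in Figure 1, and we write
$$q_i=|E_i|\quad(i=1,2,3),\qquad q_0=|E|,\qquad Q=|F|.$$

\begin{center}
\begin{tikzpicture}[xscale=1.3,yscale=0.95]
\node (k) at (0,0) {$k$};
\node (E1) at (-1.4,1) {$E_1$};
\node (E2) at (0,1) {$E_2$};
\node (E3) at (1.4,1) {$E_3$};
\node (E) at (-0.7,2) {$E$};
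\node (L) at (0,3) {$L$};
\node (F) at (0,4.1) {$F$};
\draw (k)--(E1); \draw (k)--(E2); \draw (k)--(E3);
\draw (E1)--(E); \draw (E2)--(E); \draw (E)--(L); \draw (E3)--(L);
\draw (L)--node[right]{\scriptsize $H$}(F);
\node at (0,-0.7) {Fig.\ 1};
\end{tikzpicture}
\end{center}

Fix a root $\theta$ of $\mu(X^M)$. By Lemma \ref{tower} we have the explicit model
$F=\bF_p[X]/(\mu(X^M))$, in which $\theta^{M/n}$ generates the subfield $\bF_{q^n}$ for each
divisor $n$ of $M$. Since $[F:\bF_p]=dM$ is polynomially bounded, arithmetic in $F$, traces,
and linear algebra over $\bF_p$ in $F$ all take deterministic polynomial time.

\begin{lemma}\label{constant}
One can compute in polynomial time an element $c\in L$ such that $\Phi$ is satisfiable if
and only if $\tau_{L/E_3}(cyz)=1$ for some $y\in E_1$ and $z\in E_2$.
\end{lemma}

\begin{proof}
By adding unused variables and zero forms we may assume that $\mathbf y$ has $D_1$ entries,
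$\mathbf z$ has $D_2$ entries and $r=D_3$. Let $(\alpha_i)$, $(\beta_j)$, $(\gamma_h)$ be the
$k$-bases of $E_1$, $E_2$, $E_3$ formed by the powers of the above generators, so that
$\gamma_0=1$. The degrees $D_1,D_2,D_3$ are pairwise coprime, hence the products
$\alpha_i\beta_j$ form a basis of $L$ over $E_3$. The trace form is nondegenerate, so there
is a unique $c\in L$ with
$$\tau_{L/E_3}(c\,\alpha_i\beta_j)=\sum_h b_{hij}\gamma_h\qquad\text{for all } i,j,$$
where $b_{hij}$ is the coefficient of $y_iz_j$ in $B_h$. It is found by solving a linear
system over $\bF_p$. For $y=\sum y_i\alpha_i$ and $z=\sum z_j\beta_j$ with $y_i,z_j\in k$ we
obtain
$$\tau_{L/E_3}(cyz)=\sum_h B_h(\mathbf y,\mathbf z)\gamma_h .$$
This equals $1$ exactly when (\ref{eqB}) holds.
\end{proof}

\begin{lemma}\label{product}
A nonzero element $\zeta\in E$ is of the form $yz$ with $y\in E_1$, $z\in E_2$ if and only
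if $\zeta^{q_1q_2+1}=\zeta^{q_1+q_2}$.
\end{lemma}

\begin{proof}
The equation means that $\zeta^{(q_1-1)(q_2-1)}=1$, which is true for every nonzero product
$yz$.

Conversely, assume that it holds. The map $\sigma(v)=v^{q_1}$ generates the Galois group of
$E/E_1$, which has order $D_2$. Since $\gcd(D_1,D_2)=1$, its restriction to $E_2$ generates
the Galois group of $E_2/k$. The element $v=\sigma(\zeta)/\zeta$ satisfies $v^{q_2-1}=1$, so
it belongs to $E_2$. Its norm to $k$ is
$$\prod_{i=0}^{D_2-1}\sigma^i(v)=\sigma^{D_2}(\zeta)/\zeta=1 .$$
By Hilbert's Theorem 90 we have $v=\sigma(z)/z$ with $z\in E_2^*$. Then $y=\zeta/z$ is fixed
by $\sigma$ and so lies in $E_1$.
\end{proof}

The element $c$ may not be used as a coefficient, because it need not lie in $\bF_p$. The
next two lemmas remove it.

\begin{lemma}\label{exponent}
Given $c\in L$, one can compute in polynomial time an integer $e\geq0$ such that
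$$\tau_{F/L}\bigl(\theta^{-1}(1+\theta)^e\bigr)=c .$$
\end{lemma}

\begin{proof}
By Lemma \ref{tower} the element $\eta=\theta^H$ has order $sD$ and generates $L$ over
$\bF_p$. Write
$$c=\sum_{j=0}^{dD-1}a_j\eta^j,\qquad a_j\in\{0,1,\dots,p-1\}.$$
Since $s\mid H$, we have $\eta^M=1$. Thus $\eta^j\theta$ is a root of $X^M-\theta^M$, the
minimal polynomial of $\theta$ over $k$. It follows that $\eta^j\theta=\theta^{q^{i_j}}$ for
some $0\leq i_j<M$, and we find $i_j$ by trying all values. Put $e=\sum_j a_jq^{i_j}$. The
Frobenius map is additive, so
$$(1+\theta)^e=\prod_j(1+\eta^j\theta)^{a_j}.$$
Expand $\prod_j(1+\eta^jX)^{a_j}=\sum_i c_iX^i$ in $L[X]$. Here $c_1=c$, and the degree is at
most $(p-1)dD$, which is less than $H$ by (\ref{eqH}). Hence
$$\theta^{-1}(1+\theta)^e=\sum_{i=0}^{H-1}c_i\theta^{\,i-1}.$$
Among the exponents $-1,0,\dots,H-2$ only $0$ is divisible by $H$. By
Lemma~\ref{tower}(c) the normalized trace of the sum equals $c_1$.
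\end{proof}

By Lemma \ref{tower}(a) we can write $Q-1=ST$, where $S=sM$ is the order of $\theta$ and
$\gcd(S,T)=1$. Note that $1+\theta\neq0$, since $\theta\notin\bF_p$.

\begin{lemma}\label{twopowers}
One can compute in polynomial time an integer $0\leq b<Q-1$ and an element $\xi\in F^*$ such
that $\xi^T=\theta$ and $\xi^b=1+\theta$.
\end{lemma}

\begin{proof}
The group $F^*$ is the direct product of the subgroup generated by $\theta$ and the subgroup
of order $T$. So $1+\theta=\theta^jv$ with $0\leq j<S$ and $v^T=1$. As $S$ is polynomially
bounded, $j$ can be found by trying all values. Choose $T'$ with $TT'\equiv1\pmod S$ and put
$\xi=\theta^{T'}v$. Then $\xi^T=\theta$. If $b\equiv jT\pmod S$ and $b\equiv1\pmod T$, then
$\xi^b=\theta^jv=1+\theta$.
\end{proof}

Let $c$, $e$, $b$ and $\xi$ be given by Lemmas \ref{constant}, \ref{exponent} and
\ref{twopowers}. Let $a$ be the integer with $0\leq a<Q-1$ and $a\equiv T-be\pmod{Q-1}$.

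\begin{lemma}\label{system}
The formula $\Phi$ is satisfiable if and only if there exist $u\in F^*$ and $w\in F$ such
that, with $\zeta=u^a(1+w^{q_3}-w)$,
\begin{align}
\mu(u^{TM})&=0,\label{s1}\\
u^b&=1+u^T,\label{s2}\\
\zeta^{q_0}&=\zeta,\label{s3}\\
\zeta^{q_1q_2+1}&=\zeta^{q_1+q_2}.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
Put $C=\theta^{-1}(1+\theta)^e$. Lemma \ref{exponent} and the transitivity of the trace give
\begin{equation}\label{eqC}
\tau_{F/E_3}(Cv)=\tau_{L/E_3}(cv)\qquad\text{for all } v\in L.
\end{equation}
By the choice of $a$, every $u\in F^*$ with $u^T=\theta$ and $u^b=1+\theta$ satisfies
$u^a=C^{-1}$.

Suppose that $\Phi$ is satisfiable, and take $y,z$ as in Lemma \ref{constant}. By
(\ref{eqC}) the element $Cyz-1$ has trace zero over $E_3$. By Hilbert's Theorem 90 it equals
$w^{q_3}-w$ for some $w\in F$. Put $u=\xi$. Then (\ref{s1}) and (\ref{s2}) hold, and
$\zeta=yz$. This is a nonzero element of $E$, so (\ref{s3}) holds, and (\ref{s4}) follows
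from Lemma \ref{product}.

Now let $(u,w)$ be any solution. By (\ref{s1}) the element $u^T$ is a root of $\mu(X^M)$, so
it is conjugate to $\theta$ over $\bF_p$. All the equations have coefficients in $\bF_p$,
hence the automorphisms of $F$ permute the solutions. We may therefore assume that
$u^T=\theta$. Then $u^b=1+\theta$ by (\ref{s2}), so $u^a=C^{-1}$ and
$$\tau_{F/E_3}(C\zeta)=\tau_{F/E_3}(1+w^{q_3}-w)=1 .$$
In particular $\zeta\neq0$. By (\ref{s3}) we have $\zeta\in E$, and by (\ref{s4}) and
Lemma~\ref{product} we have $\zeta=yz$ with $y\in E_1$ and $z\in E_2$. Equality (\ref{eqC})
gives $\tau_{L/E_3}(cyz)=1$, so $\Phi$ is satisfiable by Lemma \ref{constant}.
\end{proof}

It remains to merge the two unknowns into one. The unknown $u$ is raised to arbitrary
powers, so it has to become a monomial.

\begin{lemma}\label{cubic}
For all $u\in F^*$ and $w\in F$ there exists $\rho\in\bF_{Q^3}\setminus F$ such that
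$$\rho^{1+Q+Q^2}=u,\qquad \rho+\rho^Q+\rho^{Q^2}=w .$$
\end{lemma}

\begin{proof}
Consider the $Q$ cubics $X^3-wX^2+\lambda X-u$ with $\lambda\in F$. None of them vanishes at
$0$, and each of the $Q-1$ elements of $F^*$ is a root of exactly one of them. So one of the
cubics has no root in $F$ and is irreducible. Any root $\rho$ of it has norm $u$ and
trace~$w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
Define polynomials in $\bF_p[x]$ by
$$U=x^{1+Q+Q^2},\qquad W=x+x^Q+x^{Q^2},\qquad Z=U^a(1+W^{q_3}-W),$$
\begin{align*}
A_0&=\mu(U^{TM})+Z^{q_0}-Z,\\
A_1&=U^b-U^T-1,\\
A_2&=Z^{q_1q_2}\cdot Z-Z^{q_1}\cdot Z^{q_2},
\end{align*}
and put $A=A_0+xA_1+x^2A_2$.

If $P\in\bF_p[x]$ and $n$ is a power of $p$, then $P^n=P(x^n)$ has as many terms as $P$. The
numbers $q_0,q_1,q_2,q_3$ and $q_1q_2$ are powers of $p$. Hence $\#Z\leq7$ and
$$\#A\leq(13+2\cdot7)+3+2\cdot7^2=128 .$$
All exponents are bounded by a fixed power of $Q$, and $\log Q=M\log q$ is polynomially
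bounded. Together with the preceding lemmas this shows that $A$ is computed in polynomial
time. It is nonzero because $A(0)=\mu(0)\neq0$.

Let $\rho\in\bF_{Q^3}\setminus F$. Then $u=U(\rho)$ lies in $F^*$, $w=W(\rho)$ lies in $F$,
and $Z(\rho)$ is the element $\zeta\in F$ of Lemma \ref{system}. The values $A_i(\rho)$
belong to $F$, while $1,\rho,\rho^2$ are linearly independent over $F$. So $A(\rho)=0$ if and
only if $A_0(\rho)=A_1(\rho)=A_2(\rho)=0$.

The last two conditions are (\ref{s2}) and (\ref{s4}). The first one is equivalent to
(\ref{s1}) and (\ref{s3}) together. Indeed, $(u^{TM})^s=u^{Q-1}=1$, so $\mu(u^{TM})$ lies in
$k\subset E$, whereas $\zeta^{q_0}-\zeta$ has trace zero over $E$. Thus
$\tau_{F/E}(A_0(\rho))=\mu(u^{TM})$, and $A_0(\rho)=0$ forces both summands to vanish.

We have shown that $A(\rho)=0$ exactly when $(u,w)$ solves (\ref{s1})--(\ref{s4}). By
Lemma~\ref{cubic} every pair in $F^*\times F$ comes from some $\rho$, and Lemma \ref{system}
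completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a formula $\Phi$, compute $Q$ and $A$ by Theorem~\ref{roots}. Put $N=Q^3$ and
$$g=A(x)\,(x^{N-1}-1),\qquad f=\bigl(A(x^N)-A(x)\bigr)(x^{Q-1}-1).$$
These polynomials lie in $\bF_p[x]$, are computed in polynomial time, and satisfy
$\#g\leq256$ and $\#f\leq512$. Whether $g$ divides $f$ does not depend on the field
$\bK\supset\bF_p$.

Since $A(x^N)=A^N$ and $A\neq0$, the polynomial $g$ divides $f$ if and only if
$$x^{N-1}-1\quad\text{divides}\quad(A^{N-1}-1)(x^{Q-1}-1).$$
The roots of $x^{N-1}-1$ are simple and fill $\bF_N^*$. At a point $\rho\in\bF_N^*$ the factor
$x^{Q-1}-1$ vanishes exactly when $\rho\in\bF_Q$. The factor $A^{N-1}-1$ vanishes exactly when
$A(\rho)\neq0$, because $A(\rho)\in\bF_N$. Hence $g$ divides $f$ if and only if $A$ has no root
in $\bF_N\setminus\bF_Q$, that is, if and only if $\Phi$ is unsatisfiable. Unsatisfiability of
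formulas is coNP-complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $t=512$ the algorithm runs in time polynomial in $\log n$. By Theorem \ref{main} it
decides a coNP-hard problem, and both $\mathrm{P}$ and $\mathrm{BPP}$ are closed under
complements.
\end{proof}

\begin{remark}
We have not tried to optimize the constants. Divisors with two terms are easy, as we saw in
the introduction. We do not know whether the problem is already hard for trinomial divisors.
\end{remark}

\section{Relation with earlier results}

Hardness results for sparse polynomials go back to Plaisted \cite{Plaisted}. He showed that
over $\bZ$ it is coNP-hard to decide whether two sparse polynomials are coprime, or whether
$x^n-1$ divides a product of sparse polynomials given by its factors. For a single dividend
over $\bZ$, Grigoriev, Karpinski and Odlyzko \cite{GKO} placed divisibility in coNP under the
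Extended Riemann Hypothesis. Giorgi, Grenet and Perret du Cray \cite{GGP} gave
polynomial-time tests for divisors with suitable gaps between their exponents.

\medskip
Theorem \ref{main} strengthens the following theorem of Cao, Qiu, Huang, Feng and Gao
\cite{CQHFG}, which is the closest earlier work.

\begin{theorem}
Deciding whether a sparse polynomial over a finite field fails to divide another one is
NP-hard under BPP many-one reductions.
\end{theorem}

In Theorem \ref{main} the reduction is deterministic, the field can be fixed in advance
(for instance $\bF_2$), and the number of terms is bounded by an absolute constant. The last
feature yields Corollary \ref{cor}, which excludes algorithms with an arbitrary dependence on
the number of terms.

\medskip
Theorem \ref{roots} should be compared with two known results on detecting roots. The first
follows from the encoding of Kipnis and Shamir \cite{KS}, and the second is due to Bi, Cheng
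and Rojas \cite{BCR}.

\begin{theorem}
It is NP-hard to decide, given $n$ and a sparse $f\in\bF_{2^n}[x]$, whether $f$ has a root in
$\bF_{2^n}$. The same problem for prime fields, with the prime as part of the input, is
NP-hard under randomized reductions.
\end{theorem}

In both reductions the number of terms and the field of coefficients grow with the formula.
We share with \cite{KS} the idea of reading a system of quadratic equations as one equation
over an extension field.

\medskip
Corollary \ref{cor} contrasts with the following result of Filaseta, Granville and Schinzel
\cite{FGS} in characteristic zero.

\begin{theorem}
Fix $t$ and $h$. Let $f,g\in\bZ[x]$ have at most $t$ terms, coefficients of absolute value at
most $h$ and degree at most $n$, and assume that one of them has no cyclotomic factor. Then
their greatest common divisor can be computed in time $O_{t,h}(\log n)$.
\end{theorem}

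\medskip
Several ingredients of our proof are not new. Lemma \ref{tower} is the classical
construction of irreducible polynomials $\mu(X^n)$, see \cite[Chapter 3]{LN}.
Lemma~\ref{bilinear} is a standard encoding of the kind used for minimum rank problems, see
\cite{BFS}. The fact that the Frobenius map turns $1+\theta$ into other binomials when
$\theta$ is a root of unity or a Kummer generator was used by von zur Gathen and Shparlinski
\cite{GS} to bound multiplicative orders, and by Cheng \cite{Cheng} to compute discrete
logarithms with small digit sums. In Lemma~\ref{exponent} we combine this fact with a trace in
order to write an arbitrary element of a subfield into an exponent. The final passage from
roots to divisibility is an application of Fermat's little theorem, for which we claim no
novelty.

\end{document}
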